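\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\e}{\epsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}

\title[Sharp rates near the Bahouri--Chemin patch]{Sharp rates of H\"older convergence for singular steady states near the Bahouri--Chemin patch}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Elgindi and Huang constructed singular steady states $\phi_\e$ of the 2D Euler equations near the Bahouri--Chemin patch $\psi_0$, with a singularity exponent $s\in(0,1)$. Huang and Zhang proved that $\phi_\e\to\psi_0$ in $C^{1,\frac{1-s}{1+s}}$. We show that the exact rate is $\e^{s/(1+s)}$. We also determine the rate in every weaker H\"older norm, including the logarithmic factor and the leading constant. These results extend to all $s>0$. In addition, we find the optimal exponents in the expansion of $\phi_\e$ at a corner and in the associated boundary Harnack principle.
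\end{abstract}
\maketitle

\section{Introduction}
The vorticity $\omega$ and the stream function $\psi$ of an ideal fluid on the torus $\T^2=\R^2/\mathbb Z^2$ obey the Euler equations
\[
\partial_t\omega+\nabla^\perp\psi\cdot\nabla\omega=0,\qquad \Delta\psi=\omega .
\]
A relation $\Delta\psi=G(\psi)$ formally produces a steady solution. A basic example with $G=-\operatorname{sgn}$ is the Bahouri--Chemin patch $\psi_0$ of \cite{BC}. It is odd in both variables and solves $-\Delta\psi_0=1$ in $\T^{++}=(0,\frac12)^2$ with zero boundary values. Its velocity is not Lipschitz at the corners of this square. This feature is behind several results on gradient growth and ill-posedness \cite{De,EJ,KS}.

Elgindi and Huang \cite{EH} found steady states near $\psi_0$ whose vorticity is unbounded along the separatrices. For $0<s<1$ and $\e>0$, their stream function is the odd periodic extension of the positive solution of
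\begin{equation}\label{phi}
-\Delta\phi_\e=\max\Big\{1,\frac{\e^s}{\phi_\e^{\,s}}\Big\}\quad\text{in }\T^{++},\qquad \phi_\e=0\quad\text{on }\partial\T^{++}.
\end{equation}
They proved that $\phi_\e\to\psi_0$ in $C^1$. Their barrier is $\Psi_\e=\e^{s/(1+s)}\Psi$, where $\Psi$ is the homogeneous solution of $-\Delta\Psi=\Psi^{-s}$ in the quadrant $\R^{++}$ that vanishes on the axes. Huang and Zhang then identified the best H\"older space for the convergence.

\begin{theorem}[Huang--Zhang \cite{HZ}]\label{old}
Let $0<s<1$ and $\alpha_s=\frac{1-s}{1+s}$. There are $\sigma_0>0$ and $\sigma_1\in(0,\frac s{100})$ such that, for small $\e$:
\begin{itemize}
\item[(i)] $0\le\phi_\e/\Psi_\e-1\le\e^{-\sigma_1}|x|^{\sigma_1}$ for $x\in\T^{++}$ with $|x|\le\sqrt\e/|\ln\e|$;
\item[(ii)] $\|\phi_\e-\psi_0-\Psi_\e\|_{C^{1,\alpha_s+\sigma_0}(B_{1/3})}\le C\e^{s/4}$;
\item[(iii)] $\phi_\e$ depends continuously on $\e$ in $C^{1,\alpha_s}(\T^2)$ and tends to $\psi_0$ in this space, while $\phi_\e\notin C^{1,\beta}(\T^2)$ for $\beta>\alpha_s$.
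\end{itemize}
\end{theorem}

The exponents $\sigma_0,\sigma_1$ come from a De Giorgi iteration and are not identified. Part (ii) gives the rate $O(\e^{s/4})$ in (iii), which is the best rate we know of in the literature. Later work has concentrated on the equation $-\Delta u=u^{-s}$ itself. Guo, Li and Zhang proved growth estimates and a boundary Harnack principle in Lipschitz domains \cite{GLZ1}, and they classified global solutions in cones \cite{GLZ2}. The leading behavior at a planar corner is described in \cite{HLTWZ}.

In this paper we replace each part of Theorem \ref{old} by a sharp statement. Problem \eqref{phi} has a unique positive solution for every $s>0$ (Lemma \ref{exist}), and our convergence theorems cover this whole range. For $s\ge1$ the velocity is unbounded, and we regard these theorems only as statements about \eqref{phi}.

\subsection{Main Results}
Set
\begin{gather*}
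\gamma_s=\frac2{1+s}=1+\alpha_s,\qquad \tau=2-\gamma_s=\frac{2s}{1+s},\qquad f(t)=(t^{-s}-1)_+,\\
\lambda=\frac1\pi\ln\frac1\e,\qquad \ell=\sqrt{\e/\lambda},\qquad \rho=\lambda^{-\frac1{2s}}\ell .
\end{gather*}
Near the origin $\psi_0$ reaches the height $\e$ at distance about $\ell$, and it overtakes $\Psi_\e$ at distance about $\rho$. Each of these scales has its own profile:
\begin{equation}\label{profiles}
-\Delta V=f(x_1x_2)\quad(s\le1),\qquad -\Delta W=(x_1x_2+W)^{-s}\qquad\text{in }\R^{++}.
\end{equation}
Both profiles are nonnegative and locally bounded, vanish on the open half-axes, and are $o(|x|^2)$ at infinity; see Lemmas \ref{exist} and \ref{potential}. We put $W_\e(x)=\lambda\rho^2W(x/\rho)$.

Write $\Psi=r^{\gamma_s}K(\theta)$. Let $\mu^2$, with $\mu>0$, be the first Dirichlet eigenvalue of $-\partial_\theta^2+sK^{-1-s}$ on $(0,\frac\pi2)$, and let
\[
\sigma=\mu-\gamma_s .
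\]
We shall see that $\mu>2$, so $\sigma>\tau$. Our first result is a two-sided form of Theorem \ref{old}(i), on a ball of fixed size.

\begin{theorem}\label{pointwise}
Let $0<s<1$. For small $\e$ and $x\in\T^{++}$,
\[
\frac{\phi_\e(x)}{\Psi_\e(x)}-1\asymp
\begin{cases}
(|x|/\rho)^{\sigma},&|x|\le\rho,\\
\e^{-\tau/2}|x|^{\tau}\ln(e/|x|),&\rho\le|x|\le\frac13 .
\end{cases}
\]
\end{theorem}

The second result gives the optimal exponent and the exact size in Theorem \ref{old}(ii). The H\"older seminorms $[\cdot]_\gamma$ are defined in Section \ref{notation}.

\begin{theorem}\label{expansion}
Let $0<s<1$ and $\alpha_s\le\beta\le1-s$. For small $\e$,
\begin{equation}\label{exp1}
\|\phi_\e-\psi_0-W_\e\|_{C^{1,\beta}(B_{1/3})}\asymp(\e/\lambda)^{\frac{1-\beta}2}.
\end{equation}
Moreover,
\begin{equation}\label{exp2}
\lim_{\e\to0}\frac{[\phi_\e-\psi_0-\Psi_\e]_{1+\beta;B_{1/3}}}{\e^{\frac{1-\beta}2}\lambda^{\frac{(1+s)(\beta-\alpha_s)}{2s}}}=[W-\Psi]_{1+\beta}\in(0,\infty),
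\end{equation}
and the full $C^{1,\beta}(B_{1/3})$ norm is comparable to this seminorm. For small $\e$, the function $\phi_\e-\psi_0-\Psi_\e$ is not in $C^{1,\beta'}(B_{1/3})$ for any $\beta'>1-s$.
\end{theorem}

Thus the largest possible $\sigma_0$ is $s(1-s)/(1+s)$. At $\beta=\alpha_s$, the remainder in \eqref{exp2} has the same order $\e^{s/(1+s)}$ as $\Psi_\e$, while the remainder in \eqref{exp1} is smaller. So the leading term of $\phi_\e-\psi_0$ in this norm is $W_\e$.

The next two theorems are our main results. Let $X_s=C^{\gamma_s}(\T^2)$ if $s\ne1$, and let $X_1$ be the Zygmund class. In particular $X_s=C^{1,\alpha_s}(\T^2)$ for $s<1$. We write $\phi_0=\psi_0$.

\begin{theorem}\label{critical}
For every $s>0$ there is $C$ such that, for all $\e,\e'\ge0$,
\[
C^{-1}\big|\e^{\frac s{1+s}}-\e'^{\frac s{1+s}}\big|\le\|\phi_\e-\phi_{\e'}\|_{X_s}\le C\big|\e^{\frac s{1+s}}-\e'^{\frac s{1+s}}\big| .
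\]
If $\e>0$, then $\phi_\e\notin C^\gamma(\T^2)$ for $\gamma>\gamma_s$, and $\phi_\e$ is not Lipschitz when $s=1$.
\end{theorem}

Call $\gamma$ \emph{admissible} if $0\le\gamma\le\gamma_s$ and $(s,\gamma)\neq(1,1)$. These are exactly the exponents for which $\phi_\e\in C^\gamma(\T^2)$. Put
\[
N(\gamma)=\max\{\ell^{2-\gamma},\lambda\rho^{2-\gamma}\}=
\begin{cases}
\ell^{2-\gamma}=(\e/\lambda)^{1-\frac\gamma2},&\gamma\le2-2s,\\[2pt]
\lambda\rho^{2-\gamma}=\e^{1-\frac\gamma2}\lambda^{-\frac{(1+s)(\gamma_s-\gamma)}{2s}},&\gamma\ge2-2s .
\end{cases}
\]

\begin{theorem}\label{allnorms}
For every $s>0$ and every admissible $\gamma$,
\[
\lim_{\e\to0}\frac{\|\phi_\e-\psi_0\|_{C^\gamma(\T^2)}}{N(\gamma)}=\Lambda:=
\begin{cases}
[V]_\gamma,&\gamma<2-2s,\\
\max\{[V]_\gamma,[W]_\gamma\},&\gamma=2-2s,\\
[W]_\gamma,&\gamma>2-2s,
\end{cases}
\]
and $0<\Lambda<\infty$.
\end{theorem}

For example, the velocities converge uniformly at the exact rate $\sqrt\e\,|\ln\e|^{-1/2}$ if $s\le\frac12$, and at the exact rate $\sqrt\e\,|\ln\e|^{-(1-s)/(2s)}$ if $\frac12\le s<1$. We do not have closed formulas for $\Lambda$ or $\mu$.

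\subsection{The Key Method: Comparison with the Linearized Equation}
Theorem \ref{pointwise} rests on the optimal form of the boundary Harnack principle of \cite{HZ}.

\begin{theorem}[Sharp boundary Harnack principle]\label{BHP}
Let $s>0$. Let $u\in C^2(B_R^{++})\cap C(\overline{B_R^{++}})$ be a positive solution of $-\Delta u=u^{-s}$ that vanishes on the axes. Put $A=R^{-\gamma_s}\sup u$ and $\xi=A^{1/\tau}|x|/R$. Then, with $C=C(s)$,
\begin{equation}\label{bhp}
-C\Big(\frac{|x|}R\Big)^{\sigma}\le\frac u\Psi-1\le C\min\{\xi^\tau,\xi^\sigma\}\qquad\text{in }B^{++}_{R/2}.
\end{equation}
If $u\ge\Psi$ and $u\not\equiv\Psi$, then $\liminf_{r\to0}r^{-\sigma}(u/\Psi-1)>0$ along every ray in $\R^{++}$.
\end{theorem}

As in \cite{HZ}, we start from the equation for $u/\Psi$. We observe that $u-\Psi$ is a supersolution, and $u^{1+s}\Psi^{-s}-\Psi$ a subsolution, of the same linearized equation. Explicit barriers then take the place of the De Giorgi iteration. That a linearized eigenvalue should govern the second term at a vertex is familiar from other problems, such as the Loewner--Nirenberg problem in cones \cite{HJS}.

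The H\"older estimates combine pointwise bounds for the vorticity with a weighted estimate for the Poisson equation. The constants in Theorem \ref{allnorms} are found by blowing up around points where the seminorm is almost attained.

Some ingredients are known. The profile $x_1x_2+W$ is one of the global solutions constructed in \cite{GLZ2}. That paper also contains the bounds \eqref{Ubounds}, and it compares a solution with $\Psi$ plus a harmonic function, as we do. Lemma \ref{ball} is \cite[Lemma 2.2]{GLZ1}. The exponent $1-s$ in Theorem \ref{expansion} is the one found by Gui and Lin \cite{GL} at smooth boundary points. We include short proofs of all the facts we need, apart from standard linear elliptic theory \cite{GT}.

\subsection{Notations}\label{notation}
\begin{itemize}
\item $\R^{++}=(0,\infty)^2$, $Q_R=(0,R)^2$ and $B_R^{++}=B_R\cap\R^{++}$. Polar coordinates are $(r,\theta)$.
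\item $d=\min\{|x_1|,|x_2|\}$, $D=\max\{|x_1|,|x_2|\}$ and $T=D/d$. In $\R^{++}$ we have $x_1x_2=dD$, $r\asymp D$ and $\sin2\theta\asymp1/T$.
\item Functions on $\R^{++}$ are extended to be odd in each variable (\emph{odd-odd}). Functions on $\T^2$ are viewed as periodic functions on $\R^2$.
\item $[w]_0=\sup|w|$, and $[w]_1=\|\nabla w\|_{L^\infty}$ is the Lipschitz seminorm. For $0<\gamma<1$, $[w]_\gamma$ is the H\"older seminorm. For $1<\gamma<2$, $[w]_\gamma=\sup|\nabla w(x)-\nabla w(x')|/|x-x'|^{\gamma-1}$. These are taken over $\R^2$ unless a set is indicated.
\item $\|w\|_{C^\gamma}$ is $[w]_\gamma$ plus the terms $[w]_k$ for integers $0\le k<\gamma$, and $C^{1,\beta}=C^{1+\beta}$. The Zygmund norm is $[w]_0+[w]_*$, where $[w]_*=\sup|w(x+h)+w(x-h)-2w(x)|/|h|$.
\item The constants $c,C$, and those implicit in $\asymp$, depend only on $s$ and the H\"older exponent, unless stated otherwise.
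\end{itemize}
An odd-odd function vanishes at the origin, and so does its gradient when it is $C^1$. Hence, for odd-odd $w$,
\begin{equation}\label{growth}
|w(x)|\le C[w]_\gamma|x|^\gamma\quad(0\le\gamma<2),\qquad |w(x)|\le\tfrac12[w]_*|x| .
\end{equation}
We often use that $w_+$ is subharmonic if $\Delta w\ge0$ on $\{w>0\}$. Since our nonlinearities are nonincreasing, this applies when $w$ is a subsolution minus a supersolution.

\subsection{Organization of the Paper}
Section \ref{sec:bhp} proves Theorem \ref{BHP}. Section \ref{sec:rates} proves Theorems \ref{pointwise}--\ref{allnorms}, in this order. Appendix \ref{app:A} collects the properties of $\psi_0$, $\Psi$ and $W$. Appendix \ref{app:B} contains the linear estimates. The appendices do not depend on the rest of the paper.

\section{The sharp boundary Harnack principle}\label{sec:bhp}
Let
\[
\cL=\Delta-s\Psi^{-1-s}=\partial_r^2+r^{-1}\partial_r+r^{-2}\big(\partial_\theta^2-sK^{-1-s}\big).
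\]
The zeroth order coefficient is negative, so a function with $\cL w\ge0$ has no positive interior maximum. The maximum principle therefore holds for functions that are continuous up to the boundary, although this coefficient is unbounded.

\subsection{Two Linear Inequalities}
\begin{lemma}\label{two}
If $u>0$ and $-\Delta u=u^{-s}$ in an open subset of $\R^{++}$, then
\[
\cL(u-\Psi)\le0\le\cL\big(u^{1+s}\Psi^{-s}-\Psi\big).
\]
\end{lemma}
\begin{proof}
The first inequality reads $u^{-s}\ge\Psi^{-s}-s\Psi^{-1-s}(u-\Psi)$, which holds by convexity. For the second, let $\mathcal Mg=\Psi\Delta g+2\nabla\Psi\cdot\nabla g$, so that
\[
\cL(\Psi g)=\mathcal Mg-(1+s)\Psi^{-s}g .
\]
The ratio $w=u/\Psi$ satisfies $\mathcal Mw=\Psi^{-s}(w-w^{-s})$. Hence
\[
\mathcal M(w^{1+s}-1)=(1+s)\Psi^{-s}(w^{1+s}-1)+s(1+s)\Psi w^{s-1}|\nabla w|^2 .
\]
Taking $g=w^{1+s}-1$ gives $\cL(\Psi g)\ge0$.
\end{proof}

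\subsection{The Eigenfunction and the Barriers}
\begin{lemma}\label{eigen}
We have $\mu>2$. There is a positive $\zeta\in C^2(0,\frac\pi2)\cap H_0^1(0,\frac\pi2)$ with $-\zeta''+sK^{-1-s}\zeta=\mu^2\zeta$ and $\zeta\le CK$. If $s<1$, then also $\zeta\ge cK$.
\end{lemma}
\begin{proof}
By Lemma \ref{Psi}, $K^{-1-s}\le C(\sin2\theta)^{-2}$. By Hardy's inequality, the form $\int(\zeta'^2+sK^{-1-s}\zeta^2)$ is then equivalent to the squared norm of $H^1_0$. So the Rayleigh quotient has a positive minimizer $\zeta$. Since $\int\zeta'^2\ge4\int\zeta^2$, we get $\mu>2$.

By symmetry it suffices to consider the endpoint $\theta=0$. Choose $\theta_0$ so that $sK^{-1-s}>\mu^2$ on $(0,\theta_0]$. There $-K''+(sK^{-1-s}-\mu^2)K>0$, because $K$ is concave. The maximum principle gives $\zeta\le CK$.

Let $s<1$, so that $K\asymp\theta$ on $(0,\theta_0]$. On this interval $\zeta$ is convex, so $g=\zeta/\theta$ is nondecreasing and
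\[
g(\theta)\le\zeta'(\theta)\le\zeta'(0)+C\int_0^\theta t^{-s}g(t)\,dt\le\zeta'(0)+C\theta^{1-s}g(\theta).
\]
Taking $\theta$ small shows that $\zeta'(0)>0$. Thus $\zeta\ge\zeta'(0)\theta\ge cK$ on $(0,\theta_0]$.
\end{proof}

\begin{lemma}\label{barriers}
For large $M$ and small $m>0$, the functions
\[
\overline Y=r^{\mu+1}K+M(r^\mu-r^{\mu+1})\zeta,\qquad \underline Y=(r^\mu+r^{\mu+1})\zeta-mr^{\mu+1}
\]
satisfy $\cL\overline Y\le0\le\cL\underline Y$. Moreover, $\overline Y=\Psi$ on $\{r=1\}$, and $0\le\overline Y\le Cr^\sigma\Psi$ in $B_1^{++}$.
\end{lemma}
\begin{proof}
We have $\cL(r^\mu\zeta)=0$, $\cL(r^{\mu+1}\zeta)=(2\mu+1)r^{\mu-1}\zeta$ and $K''=-\gamma_s^2K-K^{-s}$. Hence
\begin{align*}
r^{1-\mu}\cL\overline Y&=\big((\mu+1)^2-\gamma_s^2\big)K-(1+s)K^{-s}-M(2\mu+1)\zeta,\\
r^{1-\mu}\cL\underline Y&=(2\mu+1)\zeta+m\big(sK^{-1-s}-(\mu+1)^2\big).
\end{align*}
Near the endpoints $K$ is small, and the signs are correct for all $M,m>0$. On the remaining compact interval $\zeta\ge c$, and we choose $M$ and $m$ accordingly. The upper bound for $\overline Y$ follows from $\zeta\le CK$.
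\end{proof}

\subsection{Proof of Theorem \ref{BHP}}
\begin{proof}
By scaling we may take $R=1$. Lemma \ref{ball} gives $A\ge c$.

\emph{The exponent $\tau$.} The function $(u-\Psi)_+$ is subharmonic, vanishes on the axes, and is at most $A$. By Lemmas \ref{harmonic} and \ref{Psi},
\[
u-\Psi\le CAx_1x_2\le CA|x|^\tau\Psi=C\xi^\tau\Psi\qquad\text{in }B_{1/2}^{++}.
\]

\emph{The exponent $\sigma$.} Let $r_0=\min\{\frac14,A^{-1/\tau}\}\asymp A^{-1/\tau}$. For $|x|\ge r_0$ we have $\xi\ge c$, so $\xi^\tau\le C\xi^\sigma$. For the remaining points consider the solution $\tilde u(y)=r_0^{-\gamma_s}u(r_0y)$. By the first step, $\tilde u\le C\Psi$ on $\overline{B_1^{++}}$. Thus $z=\tilde u^{1+s}\Psi^{-s}-\Psi$ is continuous up to the boundary and vanishes on the axes, and $z\le C\overline Y$ on $\{r=1\}$. Lemmas \ref{two} and \ref{barriers} give $z\le C\overline Y\le Cr^\sigma\Psi$ in $B_1^{++}$. So $\tilde u/\Psi-1\le C|y|^\sigma$, that is, $u/\Psi-1\le C\xi^\sigma$ for $|x|\le r_0$.

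\emph{The lower bound.} We have $\cL(\Psi-u-\overline Y)\ge0$ in $B_1^{++}$, and $\Psi-u-\overline Y\le0$ on the boundary. Hence $\Psi-u\le\overline Y\le Cr^\sigma\Psi$.

\emph{Optimality.} Suppose $u\ge\Psi$ and $u\not\equiv\Psi$. The strong maximum principle gives $u>\Psi$. After a rescaling we may assume that this also holds on the open arc $\{r=1\}$. The function $\underline Y$ is nonpositive on the axes and negative near the ends of this arc. So $u-\Psi\ge c_u\underline Y$ on $\partial B_1^{++}$ for some $c_u>0$, and therefore in $B_1^{++}$. It follows that $\liminf_{r\to0}r^{-\mu}(u-\Psi)\ge c_u\zeta(\theta)$.
\end{proof}

\begin{remark}
The dependence on $A$ in \eqref{bhp} is also sharp. Take $u=x_1x_2+W$ and $R\ge1$. By \eqref{Ubounds}, $A\asymp R^\tau$, so $\xi\asymp|x|$. On the diagonal, \eqref{Ubounds} and the last part of the theorem give $u/\Psi-1\ge c\min\{|x|^\tau,|x|^\sigma\}$.
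\end{remark}

\section{Sharp Regularity and the Exact Rates of Convergence}\label{sec:rates}
Except in Lemma \ref{basic} and Section \ref{sec:crit}, $\e$ is small. We write
\[
v=\phi_\e-\psi_0,\qquad U_\e=\lambda x_1x_2+W_\e,\qquad V_\e(x)=\ell^2V(x/\ell).
\]
The scales satisfy $\lambda\ell^2=\e$, $\lambda\rho^{2s}=\ell^{2s}$ and $\lambda\rho^\tau=\e^{\tau/2}$. Hence $\Psi_\e(x)=\lambda\rho^2\Psi(x/\rho)$, and
\[
-\Delta v=f(\phi_\e/\e),\qquad -\Delta W_\e=(\e/U_\e)^s,\qquad -\Delta V_\e=f(\lambda x_1x_2/\e).
\]
By \eqref{Ubounds},
\begin{equation}\label{Ueps}
\max\{\Psi_\e,\lambda x_1x_2\}\le U_\e\le\Psi_\e+\lambda x_1x_2 .
\end{equation}
By uniqueness, $\phi_\e$ and $\psi_0$ are invariant under the symmetries of the square $\T^{++}$. So it suffices to estimate them in $Q_{2/5}$.

\subsection{Proof of Theorem \ref{pointwise}}
\begin{lemma}\label{basic}
For all $s,\e>0$,
\[
\max\{\psi_0,\ \Psi_\e-C\e^{\tau/2}x_1x_2\}\le\phi_\e\le\psi_0+\Psi_\e\qquad\text{in }Q_{2/5}.
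\]
In particular, $\Psi_\e\le C\phi_\e$ in $Q_{2/5}$ if $\e\le1$.
\end{lemma}
\begin{proof}
Since $0\le-\Delta v\le(\e/v)^s$, comparison in $\T^{++}$ gives $0\le v\le\Psi_\e$. Since $-\Delta\phi_\e\ge(\e/\phi_\e)^s$, the function $(\Psi_\e-\phi_\e)_+$ is subharmonic. It vanishes on the axes and is at most $C\e^{\tau/2}$, so Lemma \ref{harmonic} applies. The last claim follows from $x_1x_2\le C\psi_0\le C\phi_\e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pointwise}]
Let $m(t)=\e^{-\tau/2}t^\tau\ln(e/t)$. By Lemmas \ref{Psi} and \ref{psi0}, $\psi_0/\Psi_\e\asymp m(|x|)$ in $B_{1/3}^{++}$. We have $m(t)\le Cm(t')$ for $t\le t'\le1$. Also $m(R\rho)\to\frac\pi2R^\tau$ as $\e\to0$, locally uniformly in $R>0$. So there is $R=R(s)\ge1$ such that
\begin{equation}\label{outer}
\psi_0\ge2\Psi_\e\qquad\text{for }R\rho\le|x|\le\tfrac13 .
\end{equation}
In this region Lemma \ref{basic} gives $\frac12\psi_0\le\phi_\e-\Psi_\e\le\psi_0$, as claimed.

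In $B^{++}_{2R\rho}$, Lemma \ref{basic} gives $\phi_\e\le C\lambda\rho^2=C\e\lambda^{-1/s}<\e$. Thus $u(y)=\phi_\e(\rho y)/(\lambda\rho^2)$ solves $-\Delta u=u^{-s}$ in $B_{2R}^{++}$, and $u\le C$. By Theorem \ref{BHP}, $u/\Psi-1\le C|y|^\sigma$ in $B_R^{++}$.

On $\{|y|=R\}$, \eqref{outer} gives $u-\Psi\ge\Psi\ge cr^\mu\zeta$. Since $\cL(u-\Psi)\le0=\cL(r^\mu\zeta)$, Lemma \ref{eigen} yields $u-\Psi\ge cr^\mu\zeta\ge cr^\sigma\Psi$ in $B_R^{++}$. As $m\asymp1$ on $[\rho,R\rho]$, the proof is complete.
\end{proof}

\subsection{Proof of Theorem \ref{expansion}}
The next two lemmas hold for all $s>0$. The first matches $\phi_\e$ with $U_\e$ on a region that contains both scales.

\begin{lemma}\label{match}
In $Q_{\sqrt\e}$ we have $\displaystyle\Big|\frac{\phi_\e}{U_\e}-1\Big|\le C\,\frac{\ln\lambda}{\lambda}\min\{1,(D/\rho)^{\tau/2}\}$.
\end{lemma}
\begin{proof}
By Lemma \ref{psi0}, $\psi_0-\lambda x_1x_2=x_1x_2\big(\frac2\pi\ln\frac{\sqrt\e}r+O(1)\big)$. So, for a suitable $C_0$, the function $E=\psi_0-(\lambda-C_0)x_1x_2$ satisfies
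\[
-\Delta E=1,\qquad 0\le E\le Cx_1x_2\ln(2e\sqrt\e/D)\le C\e\qquad\text{in }Q_{2\sqrt\e}.
\]
In this square $v$ and $W_\e$ lie between $0$ and $\Psi_\e\le C\e$. Hence $|\phi_\e-U_\e|\le C\e$ there.

Since $(\e/\phi_\e)^s\le-\Delta\phi_\e\le1+(\e/\phi_\e)^s$, both $(U_\e-\phi_\e)_+$ and $(\phi_\e-U_\e-E)_+$ are subharmonic. By Lemma \ref{harmonic} they are at most $Cx_1x_2$ in $Q_{\sqrt\e}$. As $\ln(\sqrt\e/\rho)=\frac{1+s}{2s}\ln\lambda$, we obtain
\[
|\phi_\e-U_\e|\le Cx_1x_2\ln(e\sqrt\e/D)\le Cx_1x_2\,(\ln\lambda)\max\{1,(\rho/D)^{\tau/2}\}.
\]
Finally, $U_\e\ge c\lambda x_1x_2\max\{1,(\rho/D)^\tau\}$ by \eqref{Ueps} and Lemma \ref{Psi}.
\end{proof}

\begin{lemma}\label{weighted}
In $Q_{2/5}$ we have $\Delta v=0$ wherever $d\ge C\ell$. For each admissible $\gamma$ there is $\eta\in[0,\frac12]$, positive unless $\gamma=\gamma_s<1$, such that
\begin{equation}\label{w}
|\Delta v|\le CN(\gamma)\,d^{\gamma-2}T^{-\eta}\qquad\text{in }Q_{2/5}.
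\end{equation}
The same bound holds in $\R^{++}$ for $V_\e$ if $\gamma\le2-2s$, and for $W_\e$ if $\gamma\ge2-2s$. Consequently $\|v\|_{C^\gamma(\T^2)}\le CN(\gamma)$, and $[V]_\gamma$, $[W]_\gamma$ are finite in these respective ranges.
\end{lemma}
\begin{proof}
Consider three properties of a function $F\ge0$:
\begin{itemize}
\item[(a)] $F\le C(\ell/d)^{2s}T^{-s/2}=C\lambda(\rho/d)^{2s}T^{-s/2}$;
\item[(b)] $F\le C\lambda(\rho/d)^\tau T^{-s(\gamma_s-1)_+}$;
\item[(c)] $F=0$ wherever $d\ge C\ell$.
\end{itemize}
We claim that $-\Delta v$ has all three in $Q_{2/5}$. Since $\ln(e/d)\le(1+\ln T)\ln(e/D)\le2\sqrt T\ln(e/D)$, Lemma \ref{psi0} gives $\psi_0\ge cd^2\sqrt T\ln(e/d)$. Where $\Delta v\ne0$ we have $\psi_0<\e$. There $d\le C\sqrt\e$, and so $\e>\psi_0\ge c\lambda d^2\sqrt T$. This proves (c), and it proves (a) because $-\Delta v\le(\e/\psi_0)^s$. Property (b) follows from $\phi_\e\ge c\Psi_\e$ and the bound $\Psi\ge cd^{\gamma_s}T^{(\gamma_s-1)_+}$ of Lemma \ref{Psi}. Likewise, $-\Delta V_\e$ satisfies (a) and (c), and $-\Delta W_\e$ satisfies (a) and (b) by \eqref{Ueps}.

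If $\gamma\le2-2s$, then (a) and (c) give $F\le C\ell^{2-\gamma}d^{\gamma-2}T^{-s/2}$. If $2-2s\le\gamma\le\gamma_s$, write $2-\gamma=2s\vartheta+\tau(1-\vartheta)$ with $\vartheta\in[0,1]$. A geometric mean of (a) and (b) gives
\[
F\le C\lambda\rho^{2-\gamma}d^{\gamma-2}\,T^{-\vartheta s/2-(1-\vartheta)s(\gamma_s-1)_+}.
\]
The exponent of $T$ vanishes only if $\gamma=\gamma_s\le1$. This proves \eqref{w}. The last assertions follow from Lemmas \ref{potential} and \ref{local}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{expansion}]
Let $\gamma=1+\beta$. Then $s\le2-\gamma\le\tau<2s$.

\textbf{Part 1: the upper bound in \eqref{exp1}.} We claim that
\begin{equation}\label{claim}
d^{2-\gamma}|\Delta(v-W_\e)|\le C\ell^{2-\gamma}\qquad\text{in }Q_{2/5}.
\end{equation}
Suppose first that $D\ge\ell$. As $t\ln(e/t)$ is increasing on $(0,1)$, we have $\psi_0\ge c\lambda\ell d$, so $|\Delta v|\le C(\ell/d)^s$. Also $\Delta v=0$ for $d\ge C\ell$. Hence $d^{2-\gamma}|\Delta v|\le C\ell^{2-\gamma}$. Moreover,
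\[
d^{2-\gamma}|\Delta W_\e|\le\ell^{2s}d^{2-\gamma-s}D^{-s}\le\ell^{2s}D^{2-\gamma-2s}\le\ell^{2-\gamma}.
\]

Suppose next that $D\le\ell$. Since $|f(t)-t^{-s}|\le1$, Lemma \ref{match} gives
\begin{equation}\label{diff}
|\Delta(v-W_\e)|\le1+C\frac{\ln\lambda}\lambda\min\{1,(D/\rho)^{\tau/2}\}\,(\e/U_\e)^s .
\end{equation}
Here $(\e/U_\e)^s\le(\e/\Psi_\e)^s\le C\lambda\rho^\tau d^{-s}D^{s-\tau}$. Therefore
\[
d^{2-\gamma}|\Delta(v-W_\e)|\le\ell^{2-\gamma}+C\rho^{2-\gamma}(\ln\lambda)\,(D/\rho)^{2-\gamma-\tau}\min\{1,(D/\rho)^{\tau/2}\}.
\]
Since $-\tau/2\le2-\gamma-\tau\le0$, the last term is at most $C\rho^{2-\gamma}\ln\lambda\le C\ell^{2-\gamma}$. This proves \eqref{claim}.

By Lemma \ref{weighted} and \eqref{growth}, $|v|\le C\ell^2$ and $|W(y)|\le C|y|^{2-2s}$. So $|v-W_\e|\le C\ell^{2s}\le C\ell^{2-\gamma}$ in $B_{2/5}$. Lemma \ref{local}(i) now gives the upper bound.

\textbf{Part 2: the lower bound in \eqref{exp1}.} The divergence theorem, applied to $\nabla w-\nabla w(z)$, shows that for $w\in C^2$ and $1<\gamma<2$,
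\begin{equation}\label{test}
|\Delta w|\ge m\ \text{ in }B_h(z)\quad\Longrightarrow\quad[w]_{\gamma;B_h(z)}\ge cmh^{2-\gamma}.
\end{equation}
Take $h=\ell$ and $z=(R\ell,R\ell)$ with $R=R(s)$ large. In $B_h(z)$ we have $\Delta v=0$. We also have $U_\e\le C\e$ there, so $-\Delta W_\e\ge c$. Now apply \eqref{test} to $v-W_\e$.

\textbf{Part 3: proof of \eqref{exp2}.} Let $U=x_1x_2+W$. By \eqref{Ubounds}, $0\le U-\Psi\le x_1x_2$. Hence
\[
|\Delta(W-\Psi)|\le\Psi^{-s}\min\Big\{1,\frac{s\,x_1x_2}\Psi\Big\}\le Cd^{-s}D^{s-\tau}\min\{1,D^\tau\}\le Cd^{\gamma-2}.
\]
By Lemma \ref{potential}, $[W-\Psi]_\gamma<\infty$. It is positive because $W\not\equiv\Psi$. By scaling,
\[
[W_\e-\Psi_\e]_{\gamma;B_{1/3}}=\lambda\rho^{2-\gamma}[W-\Psi]_{\gamma;B_{1/(3\rho)}} .
\]
The factor $\lambda\rho^{2-\gamma}$ is the denominator in \eqref{exp2}, and $\ell^{2-\gamma}=o(\lambda\rho^{2-\gamma})$. So \eqref{exp2} follows from \eqref{exp1}. The norm is comparable to the seminorm because the function is odd-odd.

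\textbf{Part 4: optimality of $1-s$.} Near $(\frac14,0)$ in $\T^{++}$ we have $\phi_\e\ge2\Psi_\e$ by \eqref{outer}. Thus
\[
\Delta(v-\Psi_\e)\ge(1-2^{-s})(\e/\Psi_\e)^s\ge c\,\e^{\tau/2}x_2^{-s}.
\]
Apply \eqref{test} with $z=(\frac14,2h)$ and let $h\to0$. This gives $[v-\Psi_\e]_{\gamma';B_{1/3}}=\infty$ for $2-s<\gamma'<2$.
\end{proof}

\subsection{Proof of Theorem \ref{critical}}\label{sec:crit}
\begin{proof}
Let $t=\e^{\tau/2}$ and $t'=\e'^{\tau/2}$, and assume $0\le t<t'$. Put $g=t^{1+s}\phi_\e^{-s}$ and $g'=t'^{1+s}\phi_{\e'}^{-s}$. Then $-\Delta\phi_\e=\max\{1,g\}$ and $-\Delta\phi_{\e'}=\max\{1,g'\}$.

If $t>0$, then $\phi_\e$ is a subsolution and $(t'/t)\phi_\e$ is a supersolution of the equation for $\phi_{\e'}$. So $\phi_\e\le\phi_{\e'}\le(t'/t)\phi_\e$, and hence
\[
(t/t')^{1+s}g'\le g\le g' .
\]
This is also true for $t=0$. By Lemma \ref{ball}, $\phi_{\e'}\ge ct'd^{\gamma_s}$ in $Q_{2/5}$, so $g'\le Ct'd^{-\tau}$. Therefore
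\[
|\Delta(\phi_{\e'}-\phi_\e)|\le g'-g\le(1+s)\Big(1-\frac t{t'}\Big)g'\le C(t'-t)\,d^{\gamma_s-2}\qquad\text{in }Q_{2/5}.
\]
The upper bound follows from Lemma \ref{local}(ii).

By Lemmas \ref{basic} and \ref{psi0}, for each fixed $\e\ge0$,
\begin{equation}\label{blow0}
h^{-\gamma_s}\phi_\e(hy)\to\e^{\tau/2}\Psi(y)\qquad\text{as }h\to0 .
\end{equation}
Apply \eqref{growth} to $\phi_{\e'}-\phi_\e$ at $x=(h,h)$ and let $h\to0$. We get $(t'-t)\Psi(1,1)\le C\|\phi_{\e'}-\phi_\e\|_{X_s}$, which is the lower bound. In the same way, \eqref{growth} and \eqref{blow0} exclude $\phi_\e\in C^\gamma$ for $\gamma>\gamma_s$ and $\e>0$. If $s=1$ and $\phi_\e$ were Lipschitz, then $\Psi$ would be Lipschitz by \eqref{blow0}, contrary to Lemma \ref{Psi}.
\end{proof}

\subsection{Proof of Theorem \ref{allnorms}}
Fix an admissible $\gamma$, write $N=N(\gamma)$, and let $\eta$ be as in Lemma \ref{weighted}. We work along a sequence $\e=\e_n\to0$ and pass to subsequences freely. The dependence of $v,N,\ell,\rho$ on $n$ is not displayed. We first describe the blow-ups at the corner.

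\begin{lemma}\label{vertex}
Let $h_n>0$ and $h_n/\ell\to t\in[0,\infty)$. Put $P_n=W_\e$ if $\gamma>2-2s$, or if $\gamma=2-2s$ and $t=0$. Otherwise put $P_n=V_\e$. Then
\[
z_n(y)=\frac{(v-P_n)(h_ny)}{Nh_n^\gamma}\to0
\]
locally uniformly in $\R^2\setminus\{0\}$, and so does $\nabla z_n$ if $\gamma\ge1$. If $\gamma\notin\{0,1\}$, these convergences are locally uniform in $\R^2$.
\end{lemma}
\begin{proof}
We have $[P_n]_\gamma=N[W]_\gamma$ or $N[V]_\gamma$, respectively. So $[z_n]_\gamma\le C$ by Lemma \ref{weighted}, and $|z_n|\le C|y|^\gamma$. If $\gamma\notin\{0,1\}$, this gives compactness in the stated sense. If $\gamma\in\{0,1\}$, then $\eta>0$. On each annulus centered at the origin, $d^{2-\gamma-\eta}|\Delta z_n|$ is then bounded, by \eqref{w}. So $z_n$ is bounded in $C^{\gamma+\eta}_{\rm loc}(\R^2\setminus\{0\})$ by Lemma \ref{local}(i), which again gives compactness.

We claim that $\Delta z_n\to0$ on compact subsets of $\R^{++}$. On such a set, $h_ny\in Q_{\sqrt\e}$ for large $n$. There are three cases.

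If $P_n=W_\e$, then $h_n^{2-\gamma}/N\to0$. The bound \eqref{diff} holds in $Q_{\sqrt\e}$ for all $s>0$. Together with \eqref{w} for $W_\e$, it gives $|\Delta z_n|\le h_n^{2-\gamma}/N+O(\ln\lambda/\lambda)\to0$.

If $P_n=V_\e$ and $t=0$, then $\gamma<2-2s$. Property (a) in the proof of Lemma \ref{weighted} gives $|\Delta z_n|=O\big((h_n/\ell)^{2-\gamma-2s}\big)\to0$.

If $P_n=V_\e$ and $t>0$, then $\Psi_\e(h_ny)=o(\e)$. By Lemma \ref{match} and \eqref{Ueps}, both $\phi_\e(h_ny)/\e$ and $\lambda h_n^2y_1y_2/\e$ tend to $t^2y_1y_2$. The claim follows because $f$ is continuous and $h_n^{2-\gamma}/N$ is bounded.

Thus any limit $z$ of $z_n$ is odd-odd and harmonic in $\R^{++}$, with $|z|\le C|y|^\gamma$. By reflection and removal of the singularity at $0$, it is harmonic in $\R^2$. Since $\gamma<2$, it is affine, and hence zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{allnorms}]
The constant $\Lambda$ is finite by Lemma \ref{weighted}. It is positive because $V$ and $W$ are odd-odd and nonzero. For integers $0\le k<\gamma$ we have
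\begin{equation}\label{lower}
[v]_k\le CN(k)\le C\ell^{\gamma-k}N .
\end{equation}
So it suffices to show that $[v]_\gamma/N\to\Lambda$.

If $\gamma\ge2-2s$, Lemma \ref{vertex} with $h_n=\rho$ gives $v(\rho y)/(N\rho^\gamma)\to W(y)$. If $\gamma\le2-2s$, the choice $h_n=\ell$ gives $v(\ell y)/(N\ell^\gamma)\to V(y)$. Hence $\liminf[v]_\gamma/N\ge\Lambda$. Now suppose that $[v]_\gamma/N\to\Lambda'>0$ along a sequence. We show that $\Lambda'\le\Lambda$.

\textbf{Part 1: $\gamma\notin\{0,1\}$.} Let $k=\lfloor\gamma\rfloor$. Choose $x_n\ne x_n'$ at which the H\"older quotient of $\nabla^kv$ is $(\Lambda'+o(1))N$, and let $h_n=|x_n-x_n'|$. By \eqref{lower}, $h_n\le C\ell$. By symmetry we may assume $0\le x_{n,2}\le x_{n,1}\le\frac14$.

If $|x_n|/h_n$ is bounded, Lemma \ref{vertex} shows that the quotients of $\nabla^kv$ and $\nabla^kP_n$ at this pair differ by $o(N)$. So $\Lambda'\le[P_n]_\gamma/N\le\Lambda$.

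Assume then that $x_{n,1}/h_n\to\infty$. Let $a_n=x_n$ if $x_{n,2}/h_n\to\infty$, and $a_n=(x_{n,1},0)$ if $x_{n,2}/h_n$ is bounded. With $p_n$ the Taylor polynomial of $v$ of degree $k$ at $a_n$, set
\[
w_n(y)=\frac{(v-p_n)(a_n+h_ny)}{Nh_n^\gamma}.
\]
Then $w_n\to w$ in $C^k_{\rm loc}(\R^2)$, with $\Lambda'\le[w]_\gamma<\infty$ and $|w|\le C|y|^\gamma$. The limit $w$ is not harmonic in $\R^2$. Otherwise it would be a polynomial of degree at most $k$, and $[w]_\gamma=0$.

If $x_{n,2}/h_n\to\infty$, then \eqref{w} gives $\Delta w_n\to0$ locally uniformly, so this case does not occur. Thus $a_n=(x_{n,1},0)$, and $w$ is odd in $y_2$. If $\eta>0$, the factor $T^{-\eta}$ in \eqref{w} gives $\Delta w=0$ in $\{y_2>0\}$. By reflection, this does not occur either.

We are left with $\gamma=\gamma_s<1$. Here $N=\e^{\tau/2}$, $p_n=0$ and $\Lambda=[W]_\gamma$. Put $q_n(y)=\psi_0(a_n+h_ny)/(Nh_n^\gamma)$. On compact subsets of $\{y_2>0\}$ we have
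\[
-\Delta w_n=\big((q_n+w_n)^{-s}-h_n^\tau\e^{-\tau/2}\big)_+,\qquad q_n+w_n\ge cy_2^\gamma ,
\]
and $h_n^\tau\e^{-\tau/2}\to0$. By Lemma \ref{psi0}, $q_n=b_ny_2(1+o(1))$ for some constants $b_n\to b\in[0,\infty]$. The value $b=\infty$ would make $w$ harmonic. Therefore $b<\infty$ and
\begin{equation}\label{half}
-\Delta w=(by_2+w)^{-s}\ \text{ in }\{y_2>0\},\qquad 0\le w\le Cy_2^\gamma .
\end{equation}
This problem has at most one solution. Indeed, the absolute value of the difference of two solutions is subharmonic, vanishes on $\{y_2=0\}$ and grows sublinearly. So it vanishes by the Phragm\'en--Lindel\"of principle.

Now consider $\tilde w_j(y)=j^\gamma W(1+bj^{1-\gamma}+y_1/j,\ y_2/j)$. These functions have seminorm $[W]_\gamma$. On compact subsets of $\{y_2>0\}$ they solve $-\Delta\tilde w_j=(\tilde q_j+\tilde w_j)^{-s}$, where $\tilde q_j\to by_2$ and $\tilde q_j+\tilde w_j\ge cy_2^\gamma$. A limit as $j\to\infty$ solves \eqref{half}, so it equals $w$. We conclude that $\Lambda'\le[w]_\gamma\le[W]_\gamma=\Lambda$.

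\textbf{Part 2: $\gamma\in\{0,1\}$.} Here $\eta>0$. Choose $x_n\in Q_{1/4}$ with $|\nabla^\gamma v(x_n)|=(\Lambda'+o(1))N$, and let $h_n=|x_n|$. If $h_n/\ell$ is bounded, Lemma \ref{vertex} on the unit circle gives $\Lambda'\le\Lambda$. It remains to exclude $h_n/\ell\to\infty$.

For $\gamma=1$, the functions $w_n(y)=v(h_ny)/(Nh_n)$ then tend to $0$ uniformly, by \eqref{lower}. By \eqref{w} and Lemma \ref{local}(i) on $\{\frac12<|y|<\frac{11}{10}\}$, they are bounded in $C^{1+\eta}$ near the unit circle. So $\nabla w_n\to0$ on that circle, which contradicts $\Lambda'>0$.

For $\gamma=0$, let $p=\eta/2$ and $S=\sin2\theta$. Since $\Delta v=0$ for $d\ge C\ell$, the bound \eqref{w} and formula \eqref{formula} give
\[
|\Delta v|\le CN\ell^pD^{-p}d^{-2}T^{-p}\le-CN\ell^p\Delta(r^{-p}S^p)\qquad\text{in }Q_{2/5}.
\]
The function $r^{-p}S^p$ is positive and superharmonic in $\R^{++}$. We compare $v$ with the sum of four copies of it, one for each corner of $\T^{++}$. This yields $v(x_n)\le CN(\ell/h_n)^p=o(N)$, again a contradiction.
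\end{proof}

\appendix
\section{Useful Technical Results}\label{app:A}
\begin{lemma}\label{harmonic}
Let $0<\kappa<1$. Let $h\in C(\overline{Q_R})$ be subharmonic, with $0\le h\le A$ and $h=0$ on the axes. Then $h\le C_\kappa AR^{-2}x_1x_2$ in $Q_{\kappa R}$. In particular, if $h$ has these properties in every $Q_R$ with $A=o(R^2)$, then $h=0$.
\end{lemma}
\begin{proof}
Compare $h$ with the bounded harmonic function $H$ that equals $0$ on the axes and $A$ on the other two sides. Its odd-odd extension is harmonic in $(-R,R)^2$. So $|\partial_1\partial_2H|\le C_\kappa AR^{-2}$ in $Q_{\kappa R}$, and we integrate in both variables.
\end{proof}

\begin{lemma}\label{exist}
Let $\Omega=\T^{++}$ or $\R^{++}$, and let $P\ge0$ be smooth in $\Omega$. Let $F$ be locally Lipschitz and nonincreasing on $(0,\infty)$, with $0\le F(t)\le at^{-s}$. Assume that $P>0$ or $F>0$. Then there is a unique nonnegative $w\in C^2(\Omega)\cap C(\overline\Omega)$ with $P+w>0$ such that
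\[
-\Delta w=F(P+w)\ \text{ in }\Omega,\qquad w=0\ \text{ on }\partial\Omega,
\]
and $w=o(|x|^2)$ at infinity if $\Omega=\R^{++}$. It satisfies $w\le C(ax_1x_2)^{1/(1+s)}$.
\end{lemma}
\begin{proof}
Uniqueness follows from the maximum principle and Lemma \ref{harmonic}. For $p=1/(1+s)$,
\[
-\Delta(x_1x_2)^p=p(1-p)|x|^2(x_1x_2)^{p-2}\ge2p(1-p)(x_1x_2)^{-sp}.
\]
So $\overline w=C(ax_1x_2)^p$ is a supersolution for large $C$. Let $w_n$ solve $-\Delta w_n=F(P+w_n+\frac1n)$ in $\Omega\cap Q_n$ with zero boundary values. It exists by the method of sub- and supersolutions, since the nonlinearity is bounded and Lipschitz. By comparison, $0\le w_n\le w_{n+1}\le\overline w$. In the square, the same upper bound holds from each corner. The limit attains the boundary values continuously, and it solves the equation by interior estimates.
\end{proof}

The lemma defines $\Psi$ (with $P=0$), $W$ (with $P=x_1x_2$) and $\phi_\e-\psi_0$ (with $P=\psi_0$ and $F=f(\cdot/\e)$). Every positive solution of \eqref{phi} lies above $\psi_0$, so $\phi_\e$ is unique.

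\begin{lemma}\label{ball}
If $u>0$ and $-\Delta u\ge au^{-s}$ in $B_R(z)$, then $u(z)\ge(aR^2/4)^{1/(1+s)}$.
\end{lemma}
\begin{proof}
The function $(aR^2/4)^{1/(1+s)}(1-|x-z|^2/R^2)$ is a subsolution vanishing on $\partial B_R(z)$.
\end{proof}

\begin{lemma}\label{Psi}
We have $\Psi=r^{\gamma_s}K(\theta)$, where $K$ is symmetric about $\pi/4$ and $K''+\gamma_s^2K=-K^{-s}$. Moreover,
\[
\Psi\ge cd^{\gamma_s},\qquad \Psi\ge cx_1x_2D^{-\tau}=cd^{\gamma_s}T^{\gamma_s-1}.
\]
If $s<1$, then $\Psi\asymp x_1x_2D^{-\tau}$. If $s=1$, then $\Psi$ is not Lipschitz. Finally,
\begin{equation}\label{Ubounds}
\max\{\Psi,x_1x_2\}\le x_1x_2+W\le x_1x_2+\Psi .
\end{equation}
\end{lemma}
\begin{proof}
Homogeneity and symmetry follow from uniqueness. The first lower bound is Lemma \ref{ball}. Since $K$ is positive and concave, $K\ge c\sin2\theta$, which is the second. If $s<1$, it follows that $K''$ is integrable, so $K\le C\sin2\theta$. If $s=1$ and $K\le C\theta$, then $K''\le-c/\theta$. Thus $K'\to\infty$ as $\theta\to0$, a contradiction. For \eqref{Ubounds}, apply Lemma \ref{harmonic} to the subharmonic functions $(W-\Psi)_+$ and $(\Psi-x_1x_2-W)_+$.
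\end{proof}

\begin{lemma}\label{psi0}
There are $m\in C([0,\frac\pi2])$ and $g\in C^\infty(\overline{Q_{2/5}})$ such that
\[
\psi_0=x_1x_2\Big(\frac2\pi\ln\frac1r+m(\theta)+g(x)\Big)\asymp x_1x_2\ln\frac eD\qquad\text{in }Q_{2/5}.
\]
\end{lemma}
\begin{proof}
Let $k(\theta)=(\frac14-\frac\theta\pi)\cos2\theta-\frac14$. Then $k(0)=k(\frac\pi2)=0$ and $k''+4k=-1+\frac4\pi\sin2\theta$. So $p=\frac2\pi x_1x_2\ln\frac1r+r^2k(\theta)$ solves $-\Delta p=1$ and vanishes on the axes. The function $\psi_0-p$ extends to an odd-odd harmonic function in $(-\frac12,\frac12)^2$, so it equals $x_1x_2g$ with $g$ smooth. Take $m=2k/\sin2\theta$. The two-sided bound follows from this formula and the comparison $\psi_0\ge(8\pi^2)^{-1}\sin(2\pi x_1)\sin(2\pi x_2)$.
\end{proof}

\section{Weighted Estimates for the Poisson Equation}\label{app:B}
Throughout this appendix, $0\le\gamma<2$ and $0\le\eta\le\frac12$, with $\eta>0$ if $\gamma\in\{0,1\}$. Constants may depend on $\gamma$ and $\eta$. With $S=\sin2\theta$, direct computation gives
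\begin{equation}\label{formula}
\Delta(r^aS^p)=r^{a-2}\big(4p(p-1)S^{p-2}+(a^2-4p^2)S^p\big).
\end{equation}

\begin{lemma}\label{potential}
Let $F$ be measurable, with $|F|\le Md^{\gamma-2}T^{-\eta}$ in $\R^{++}$. There is a unique odd-odd solution $w=\cN F$ of $-\Delta w=F$ in $\R^{++}$ that is locally bounded, continuous in $\R^2\setminus\{0\}$, and $o(|x|^2)$ at infinity. It satisfies $[w]_\gamma\le CM$, and $w\ge0$ in $\R^{++}$ if $F\ge0$. If in addition $|F|\le M'/d$, then $[w]_*\le CM'$.
\end{lemma}
\begin{proof}
The difference of two solutions is harmonic in $\R^2$, by reflection and removal of the singularity at $0$. It is odd-odd and $o(|x|^2)$, so it vanishes.

Assume first that $F$ has compact support in the open quadrant. Let $w$ be the Newtonian potential of its odd-odd extension. This extension has mean zero, so $w$ tends to zero at infinity and the maximum principle applies in $\R^{++}$.

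For $\delta\in2^{\mathbb Z}$, let $w_\delta$ be the potential of $F\chi_{\{\delta/2<d\le\delta\}}$. This source is bounded by $4M\delta^{\gamma-2}$. Let $b(t)=\delta t-t^2/2$ for $t\le\delta$, and $b(t)=\delta^2/2$ for $t\ge\delta$. Comparison with $4M\delta^{\gamma-2}(b(x_1)+b(x_2))$ gives $|w_\delta|\le4M\delta^\gamma$. Interior $W^{2,p}$ estimates on balls of radius $\delta$ in $\R^2$ then give
\[
[w_\delta]_\beta\le C_\beta M\delta^{\gamma-\beta}\qquad(0\le\beta<2).
\]
If $0<\gamma<1$, summing over $\delta$ yields
\[
|w(x+h)-w(x)|\le CM\sum_\delta\min\{\delta^\gamma,|h|\delta^{\gamma-1}\}\le CM|h|^\gamma .
\]
If $1<\gamma<2$, take $\beta\in(\gamma,2)$ to get
\[
|\nabla w(x+h)-\nabla w(x)|\le CM\sum_\delta\min\{\delta^{\gamma-1},|h|^{\beta-1}\delta^{\gamma-\beta}\}\le CM|h|^{\gamma-1}.
\]
If $|F|\le M'/d$, the second differences of $w$ are likewise at most
\[
CM'\sum_\delta\min\{\delta,|h|^{3/2}\delta^{-1/2}\}\le CM'|h| .
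\]

For $\gamma\in\{0,1\}$ we use barriers. By \eqref{formula},
\[
-\Delta S^\eta\ge cd^{-2}T^{-\eta},\qquad -\Delta\big(r(5S-S^{1+\eta})\big)\ge cd^{-1}T^{-\eta}.
\]
If $\gamma=0$, it follows that $|w|\le CMS^\eta$. If $\gamma=1$, it follows that $|w|\le CMd$. The interior gradient estimate in $B_{d/2}(x)$ then gives $|\nabla w|\le CM$.

For general $F$, apply these bounds to $F\chi_{\{1/n<d\le D<n\}}$. Together with \eqref{growth} and interior estimates, they give a subsequence that converges locally uniformly in $\R^2\setminus\{0\}$. The limit has all the stated properties.
\end{proof}

\begin{lemma}\label{local}
\textup{(i)} Let $\gamma>0$, and let $\Omega'\Subset\Omega$ be discs, squares or annuli centered at the origin. Suppose that $w\in C(\Omega)$ is odd-odd and $|\Delta w|\le Md^{\gamma-2}T^{-\eta}$ in $\Omega\cap\R^{++}$. Then
\[
\|w\|_{C^\gamma(\Omega')}\le C_{\Omega,\Omega'}\big(M+\sup_\Omega|w|\big).
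\]

\textup{(ii)} Let $w\in C(\T^2)\cap C^2(\T^{++})$ be odd-odd and invariant under the symmetries of $\T^{++}$. If $|\Delta w|\le Md^{\gamma-2}T^{-\eta}$ in $Q_{2/5}$, then $\|w\|_{C^\gamma(\T^2)}\le CM$. If $|\Delta w|\le M/d$ in $Q_{2/5}$, then the Zygmund norm of $w$ is at most $CM$.
\end{lemma}
\begin{proof}
(i) The function $w+\cN(\chi_\Omega\Delta w)$ is harmonic in $\Omega$ by reflection. Apply Lemma \ref{potential}, \eqref{growth} and interior estimates for harmonic functions.

(ii) By the maximum principle, $|w|$ is bounded in $\T^{++}$ by the sum of four copies of $\cN(\chi_{Q_{1/4}}|\Delta w|)$, one for each corner. So $|w|\le CM$. For $\gamma>0$, apply (i) with $\Omega=(-\frac25,\frac25)^2$ and $\Omega'=(-\frac13,\frac13)^2$. The translates of $\Omega'$ by $\frac12\mathbb Z^2$ cover the plane with overlap, and these translations change $w$ at most by a sign. This gives the global bound. If $|\Delta w|\le M/d$, the case $\gamma=\frac12$ gives $|w|\le CM$. The same decomposition, with the last assertion of Lemma \ref{potential}, then bounds $[w]_*$.
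\end{proof}

\end{document}
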